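\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\term}[1]{\textbf{\textit{#1}}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[Minimal topologies and uo-convergence]{An elementary proof of Taylor's characterization of minimal topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Vector lattice, locally solid topology, minimal topology, unbounded order convergence.}
\subjclass[2020]{Primary: 46A40}

\begin{abstract}
Let $\tau$ be a Hausdorff locally solid topology on a vector lattice. M.~A.~Taylor proved that three conditions are equivalent: $uo$-null nets are $\tau$-null; $\tau$ is Lebesgue and unbounded; $\tau$ is minimal. His proof rests on the extension theory of Lebesgue topologies to the universal completion, and on the earlier theorem that minimal topologies are Lebesgue. We give a short proof from the definitions which never leaves the given lattice. The main point is to pass from the first condition directly to the third, by applying one criterion for $uo$-convergence twice. No completion, representation theorem or earlier comparison theorem for topologies is needed.
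\end{abstract}

\maketitle

\section{Preliminaries}

Let $X$ be an Archimedean vector lattice. A net $(x_\alpha)$ in $X$ is \term{order null} if there is a net $y_\beta\downarrow0$, with any index set, such that each $y_\beta$ dominates a tail of $(\abs{x_\alpha})$. It is \term{$uo$-null} if $(\abs{x_\alpha}\wedge u)$ is order null for each $u\in X_+$.

By a neighbourhood we always mean a neighbourhood of zero. A linear topology $\tau$ on $X$, Hausdorff or not, is \term{locally solid} if its solid neighbourhoods form a base. Such a topology is \term{Lebesgue} if order null nets are $\tau$-null; by solidity, it is enough to check this for nets $x_\alpha\downarrow0$. It is \term{$uo$-Lebesgue} if $uo$-null nets are $\tau$-null. A solid set $C$ is \term{order closed} if $0\le x_\alpha\uparrow x$ and $(x_\alpha)\subseteq C$ imply $x\in C$, and $\tau$ is \term{Fatou} if its solid order closed neighbourhoods form a base.

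In a locally solid topology the closure of a solid set $A$ is solid. Indeed, if $A\ni a_\alpha\to a$ and $\abs x\le\abs a$, then $A\ni(x\wedge\abs{a_\alpha})\vee(-\abs{a_\alpha})\to x$. So the closed solid neighbourhoods form a base, and in a Lebesgue topology they are order closed. Since order null nets are $uo$-null, we have
\begin{equation}\label{chain}
\text{$uo$-Lebesgue}\ \Longrightarrow\ \text{Lebesgue}\ \Longrightarrow\ \text{Fatou}.
\end{equation}

Our aim is Theorem~6.4 of \cite{Tay}, which appears below as Theorem~\ref{main}. We take for granted only the arithmetic of vector lattices, as in Chapter~1 of \cite{AB}. In particular, $(x+y)\wedge z\le x\wedge z+y\wedge z$ for positive vectors, a sum of two ideals is an ideal, and the disjoint complement $A^d$ of a set $A$ is an order closed ideal. All later citations are for credit and comparison; no proof depends on them.

\section{Unbounded topologies from test vectors}

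We begin with the usual way of weakening a locally solid topology; see Theorem~2.3 and Propositions~9.3 and~9.4 in \cite{Tay}.

\begin{lemma}\label{test}
Let $\tau$ be a locally solid topology on $X$, and let $T\subseteq X_+$ be non-empty and closed under $\vee$. There is a locally solid topology $u_T\tau\subseteq\tau$ in which a net $(x_\alpha)$ is null iff $\abs{x_\alpha}\wedge t\xrightarrow{\tau}0$ for all $t\in T$. If $\tau$ is Hausdorff and $T^d=\{0\}$, then $u_T\tau$ is Hausdorff.
\end{lemma}

\begin{proof}
For $t\in T$ and a solid $\tau$-neighbourhood $U$, put $U_t=\{x:\abs x\wedge t\in U\}$. This set is solid and contains $U$, so it is balanced and absorbing. Also $(U\cap V)_{s\vee t}\subseteq U_s\cap V_t$, and $V+V\subseteq U$ implies $V_t+V_t\subseteq U_t$. Hence these sets form a base for a locally solid topology, which is coarser than $\tau$ and has the stated null nets. If $\tau$ is Hausdorff, their intersection is $T^d$.
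\end{proof}

\begin{defn}
We write $u\tau$ for $u_{X_+}\tau$, and call $\tau$ \term{unbounded} when $u\tau=\tau$.
\end{defn}

\section{The $uo$-Lebesgue property and Fatou topologies}

The following lemma supplies all the $uo$-null nets that we need. It is related to the intrinsic descriptions of $uo$-convergence given by Papangelou and by Bilokopytov; see Section~6 of \cite{Bil}. The shifting of upper bounds in its proof is a classical use of the Archimedean property; compare Theorem~22.5 in \cite{LZ}.

\begin{lemma}\label{criterion}
Let $(x_\alpha)$ be a net in $X_+$, and let $\mathcal C$ be a family of solid order closed sets with $\bigcap\mathcal C=\{0\}$. Suppose that each $C\in\mathcal C$ contains all finite suprema of the terms of some tail of $(x_\alpha)$. Then $(x_\alpha)$ is $uo$-null.
\end{lemma}

\begin{proof}
Fix $u\in X_+$, and let $G$ be the set of vectors that dominate a tail of $(x_\alpha\wedge u)$. Then $u\in G\subseteq X_+$ and $G$ is directed downwards, so it suffices to show that $\inf G=0$. Thus, given a lower bound $h\ge0$ of $G$ and a set $C\in\mathcal C$, we have to show that $h\in C$.

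Let $D$ be the set of finite suprema of the vectors $x_\alpha\wedge u$, with $\alpha$ in the tail associated with $C$. Then $D\subseteq C\cap[0,u]$ and $D$ is directed upwards. Let $w$ be an upper bound of $\{h\wedge d:d\in D\}$, and put $c=h-w$. Every upper bound $b$ of $D$ lies in $G$, and so
\[
d+c\le d+h-h\wedge d=d\vee h\le b\qquad(d\in D).
\]
Hence $b-c$ is again an upper bound of $D$. Starting from $b=u$, we get $u-nc\ge0$ for all $n$. Therefore $c\le0$, that is, $h\le w$. This shows that $h\wedge d\uparrow h$. As $C$ is solid and order closed, $h\in C$.
\end{proof}

We also need the textbook fact that $N+N^d$ is order dense for every ideal $N$. We include the proof.

\begin{lemma}\label{dense}
If $N$ is an ideal of $X$ and $x\in X_+$, then the upward directed set $D=[0,x]\cap(N+N^d)$ has supremum $x$.
\end{lemma}

\begin{proof}
Let $b\le x$ be an upper bound of $D$. For $0\le y\in N+N^d$, the vector $c=(x-b)\wedge y$ satisfies $D+c\subseteq D$. So $0\le nc\le x$ for all $n$, and $c=0$. Thus $x-b\in N^d\cap N^{dd}=\{0\}$.
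\end{proof}

The next theorem carries the weight of the paper. For Hausdorff $\tau$ its conclusion is known from Theorems~5.2 and~5.9 in \cite{Tay}, by way of the universal completion. Normal sequences of neighbourhoods and their kernels are standard tools for Fatou topologies. In particular, Step~2 is the familiar Borel--Cantelli type argument on the carrier; see Chapter~4 of \cite{AB} and, for $uo$-convergence, Deng and de Jeu \cite{DdJ}. What we add is Step~1: the same criterion, applied to a net indexed by the kernels themselves, makes an entire kernel small. This is why no reduction to order intervals is needed.

\begin{theorem}\label{compare}
Let $\tau$ be a $uo$-Lebesgue topology and $\sigma$ a Hausdorff Fatou topology on $X$. Then $\tau\subseteq\sigma$.
\end{theorem}

\begin{proof}
Let $W$ be a solid order closed $\tau$-neighbourhood. By \eqref{chain}, it suffices to find a $\sigma$-neighbourhood inside $W$. Choose a solid $\tau$-neighbourhood $U$ with $U+U\subseteq W$.

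Let $\mathcal V$ be the family of solid order closed $\sigma$-neighbourhoods, so that $\bigcap\mathcal V=\{0\}$. By a \term{kernel} we mean a set $N=\bigcap_nV_n$, where $V_n\in\mathcal V$ and $V_{n+1}+V_{n+1}\subseteq V_n$ for all $n$. A kernel is solid and closed under addition, hence an ideal. Every member of $\mathcal V$ contains a kernel, since it can serve as $V_1$. Intersecting two sequences term by term shows that the kernels are directed by reverse inclusion.

\smallskip
\emph{Step 1: some kernel is contained in $U$.}
Otherwise, choose $0\le x_N\in N\setminus U$ for each kernel $N$. The tail of the net $(x_N)$ that starts at $N_0$ lies in the ideal $N_0$, together with its finite suprema. By Lemma~\ref{criterion} with $\mathcal C=\mathcal V$, the net is $uo$-null. It is then $\tau$-null, although it never enters $U$, a contradiction.

Fix a kernel $N=\bigcap_nV_n\subseteq U$.

\smallskip
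\emph{Step 2: $V_n\cap N^d\subseteq U$ for some $n$.}
Otherwise, choose $0\le x_n\in(V_n\cap N^d)\setminus U$ for each $n$. For $m>n$ we have $V_{n+1}+\dots+V_m\subseteq V_n$, and so
\[
x_{n+1}\vee\dots\vee x_m\le x_{n+1}+\dots+x_m\in V_n\cap N^d.
\]
The sets $V_n\cap N^d$ are solid and order closed, and their intersection is $N\cap N^d=\{0\}$. By Lemma~\ref{criterion}, $(x_n)$ is $uo$-null, which gives the same contradiction.

\smallskip
\emph{Step 3: for this $n$, $V_n\subseteq W$.}
Let $x\in V_n$. If $y\in N$, $z\in N^d$ and $0\le y+z\le\abs x$, then $\abs z\le\abs y+\abs z=\abs{y+z}\le\abs x$. Hence $z\in V_n\cap N^d$, and $y+z\in U+U\subseteq W$. By Lemma~\ref{dense}, these vectors $y+z$ increase to $\abs x$. Since $W$ is solid and order closed, $x\in W$.
\end{proof}

\section{Minimal topologies}

\begin{defn}
A \term{minimal} topology on $X$ is a minimal element, under inclusion, of the set of Hausdorff locally solid topologies on $X$.
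\end{defn}

Aliprantis and Burkinshaw \cite{AB80} showed that a least element of this set is Lebesgue. The corresponding result for minimal elements is quoted in \cite{Tay} from Proposition~6.1 of Conradie \cite{Con}; see also Labuda \cite{Lab}. We prove it so that nothing is left to a citation. The truncation $(x_\alpha-e)^+$ is a standard device, minimality is used in the same way in Theorem~9.6 of \cite{Tay}, and we claim no novelty for this implication.

\begin{proposition}\label{minimal}
Every minimal topology $\tau$ is unbounded and Lebesgue.
\end{proposition}

\begin{proof}
By minimality, $u_T\tau=\tau$ whenever $T$ is as in Lemma~\ref{test} and $T^d=\{0\}$. Taking $T=X_+$ shows that $\tau$ is unbounded.

Let $x_\alpha\downarrow0$; passing to a tail, assume that $x_\alpha\le u$ for all $\alpha$. Let $W$ and $U$ be solid neighbourhoods with $U+U\subseteq W$, and choose $n$ with $e=u/n\in U$. Put
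\[
y_\alpha=(x_\alpha-e)^+,\qquad T=\{t\in X_+: t\wedge y_\alpha=0\text{ for some }\alpha\}.
\]
Since $(y_\alpha)$ decreases, each $t\in T$ is disjoint from a whole tail of $(y_\alpha)$. So $T$ is closed under $\vee$, and $(y_\alpha)$ is $u_T\tau$-null.

Let $0\le z\in T^d$. As $(e-x_\alpha)^+\in T$, we have
\[
z\wedge e\le z\wedge(e-x_\alpha)^++z\wedge x_\alpha\le x_\alpha
\]
for all $\alpha$, whence $z\wedge e=0$. Since $y_\alpha\le ne$, this gives $z\in T$, and so $z=0$. Therefore $u_T\tau=\tau$, and $(y_\alpha)$ is $\tau$-null. Eventually $0\le x_\alpha\le y_\alpha+e\in U+U\subseteq W$, so that $x_\alpha\in W$.
\end{proof}

We have now reached Taylor's theorem.

\begin{theorem}\label{main}
For a Hausdorff locally solid topology $\tau$ on $X$, TFAE:
\begin{enumerate}
\item $\tau$ is $uo$-Lebesgue;
\item $\tau$ is Lebesgue and unbounded;
\item $\tau$ is minimal.
\end{enumerate}
\end{theorem}

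\begin{proof}
(i)$\Rightarrow$(iii): Let $\sigma\subseteq\tau$ be Hausdorff and locally solid. Then $\sigma$ is $uo$-Lebesgue, hence Fatou by \eqref{chain}. Theorem~\ref{compare} gives $\tau\subseteq\sigma$.

(iii)$\Rightarrow$(ii) is Proposition~\ref{minimal}.

(ii)$\Rightarrow$(i): Let $(x_\alpha)$ be $uo$-null. For each $u\in X_+$ the net $(\abs{x_\alpha}\wedge u)$ is order null, hence $\tau$-null. So $(x_\alpha)$ is null in $u\tau=\tau$.
\end{proof}

Two known uniqueness results, Theorem~5.5(i) in \cite{Tay} and Theorem~4.22 in \cite{AB}, now come out as consequences.

\begin{corollary}\label{unique}
If $\tau$ is a Hausdorff Lebesgue topology on $X$, then $u\tau$ is the unique minimal topology on $X$. Any two Hausdorff Lebesgue topologies on $X$ agree on order bounded sets.
\end{corollary}

\begin{proof}
The topology $u\tau$ is Hausdorff by Lemma~\ref{test}, and $uo$-Lebesgue by the argument for (ii)$\Rightarrow$(i). So it is minimal. Any minimal topology is Fatou, hence contains $u\tau$ by Theorem~\ref{compare}, hence equals $u\tau$. The second claim follows because $\tau$ and $u\tau$ agree on order bounded sets.
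\end{proof}

\subsection*{Further remarks}
The proof of Theorem~\ref{main} in \cite{Tay} treats (i)$\Rightarrow$(ii) and (ii)$\Rightarrow$(iii) separately. The first implication uses the fact that disjoint sequences are $uo$-null, which is Corollary~3.6 in \cite{GTX}, together with Theorems~7.51 and~7.54 in \cite{AB} on extending Lebesgue topologies to the universal completion. The second uses Theorem~7.51 again. Section~3 replaces all of this.

Later work offers other routes to parts of the theorem. Abela, Chetcuti and Weber \cite{ACW} identify $u\tau$ as the weakest locally solid topology that agrees with $\tau$ on order bounded sets. Combined with Theorem~4.22 in \cite{AB}, this yields (ii)$\Rightarrow$(iii). However, the difficulty then lies in that theorem, and (i)$\Rightarrow$(ii) still needs an argument of its own. Here a single argument covers both implications, and Theorem~4.22 becomes part of Corollary~\ref{unique}.

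Finally, Section~10 of \cite{BCTW} shows that minimal Hausdorff locally solid convergence structures are unbounded and order continuous. This is an analogue of Proposition~\ref{minimal}, under the stronger hypothesis of minimality among all such convergences.

\end{document}
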